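\documentclass[a4paper,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\d}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\pare}[1]{\left(#1\right)}
\newcommand{\haus}{\mathcal H^1}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[On Multiply Charged Negative Ions]{On Multiply Charged Negative Ions: Superintense Laser Fields and Maximal Ionization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine how many electrons a nucleus of charge $Z$ can bind in a superintense, high frequency laser field. The model is the many-body Kramers--Henneberger Hamiltonian, in which the nuclear charge is averaged along a quiver orbit of amplitude $\alpha$. For every nonconstant analytic orbit, hence for every polarization, we prove that the maximal number of electrons is asymptotic to $\max\{Z,\nu\}$ as $\alpha Z\to\infty$, where $\nu\ln\nu=\frac Z2\ln(\alpha Z)$. In particular a proton binds about $\ln\alpha/(2\ln\ln\alpha)$ electrons, so that the multiply charged hydrogen ions predicted by van Duijn, Gavrila and Muller exist with every charge. If the shape of the orbit is optimized, the maximal number is of order $Z+(Z^2\alpha)^{1/3}$. We also show that these ions survive for arbitrarily long times under the time dependent Schr\"odinger equation when the frequency is large.
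\end{abstract}
\maketitle

\section{Introduction and Statement of the Main Results}\label{sect:intro}
In this paper we ask how many electrons one nucleus can hold when it is placed in a strong and rapidly oscillating laser field. In atomic units and in the dipole approximation, the relevant equation is
\begin{equation}\label{eq:lab}
i\d_t\Psi=\sum_{j=1}^N\pare{\frac12(-i\nabla_j+A(t))^2-\frac{Z}{|x_j|}}\Psi+\sum_{j<k}\frac{1}{|x_j-x_k|}\Psi .
\end{equation}
Here $\Psi(t)\in\bigwedge^NL^2(\R^3;\C^2)$ describes $N$ electrons, and $Z\geq1$ is the charge of a nucleus fixed at the origin. We write the vector potential as $A=-\dot b$, with
\begin{equation*}
b(t)=\alpha\gamma(\omega t).
\end{equation*}
The parameter $\alpha>0$ is the quiver amplitude and $\omega>0$ is the frequency. The \emph{waveform} $\gamma:\R\to\R^3$ is a smooth $1$-periodic function with $|\gamma|\leq1$. A monochromatic field corresponds to $\gamma(\theta)=(\cos2\pi\theta,e\sin2\pi\theta,0)$, where $e=0$ gives linear and $e=1$ circular polarization.

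The Kramers--Henneberger transformation \cite{Hen},
\begin{equation}\label{eq:KH}
\Psi(t,x_1,\dotsc,x_N)=e^{-\frac{iN}{2}\int_0^t|A(s)|^2ds}\,u(t,x_1+b(t),\dotsc,x_N+b(t)),
\end{equation}
removes the vector potential and sets the nucleus in motion:
\begin{equation}\label{eq:moving}
i\d_tu=H_N(\omega t)u,\quad
H_N(\theta):=\sum_{j=1}^N\pare{-\frac12\Delta_j-\frac{Z}{|x_j-\alpha\gamma(\theta)|}}+\sum_{j<k}\frac{1}{|x_j-x_k|}.
\end{equation}
At high frequency the structure of the atom is governed by the averaged Hamiltonian (see \cite{Gav} and Theorem \ref{thm:dyn} below)
\begin{equation}\label{eq:HN}
H_N:=\sum_{j=1}^N\pare{-\frac12\Delta_j-\int_0^1\frac{Z\,d\theta}{|x_j-\alpha\gamma(\theta)|}}+\sum_{j<k}\frac{1}{|x_j-x_k|}.
\end{equation}
Let $E_N$ be the bottom of its spectrum, with $E_0=0$. We measure the maximal ionization by
\begin{equation*}
N_-:=\sup\{N:E_N<E_{N-1}<\dots<E_0\},\quad N_+:=\sup\{N:E_N\textrm{ is an eigenvalue}\}.
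\end{equation*}
All ions with at most $N_-$ electrons are strictly bound. No ion with more than $N_+$ electrons has a ground state, not even at threshold. One has $N_-\leq N_+$.

Without the field this is the classical ionization problem, reviewed in \cite{Nam}. In that case $N_-\geq Z$ \cite{Zh}, $N_+$ is finite \cite{Ru,Si}, and the ion is asymptotically neutral as $Z\to\infty$ \cite{LSST}. Lieb \cite{Li} proved that $K$ point nuclei of total charge $Z$ bind fewer than $2Z+K$ electrons, so a proton binds at most two. The conjectured bound $Z+CK$ has recently been announced in \cite{OA}, for strict binding and nuclei of charge at least one. These bounds give no information on \eqref{eq:HN}, where the charge is divided into a continuum of infinitesimal pieces.

In 1996 van Duijn, Gavrila and Muller \cite{DGM} predicted that a proton in a laser field can bind more than two electrons, and that more highly charged ions are easier to produce with bichromatic light. For linear polarization, the approximate calculations of \cite{DM2} place the appearance of $\mathrm H^{2-}$ at $\alpha\approx162$ and that of $\mathrm H^{3-}$ at $\alpha\approx1.02\cdot10^4$. Circular polarization is treated in \cite{DM1} and further ions in \cite{WKM,WKH}. In \cite{HWK} it is reported that, without relativistic corrections, the computed number of electrons seems to grow without bound with the intensity. To our knowledge it has not been proved that this number is unbounded, or even that $\mathrm H^{2-}$ is bound, and no rigorous growth rate is known. We answer these questions for the following class of waveforms.
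\begin{definition}
A waveform is of \emph{finite type} if for each $\theta$ there is $k\geq1$ with $\gamma^{(k)}(\theta)\neq0$.
\end{definition}
Every nonconstant analytic waveform is of finite type. Turning points, self-intersections and repeated arcs are all allowed. For $\alpha Z>1$ we define $\nu>1$ by
\begin{equation}\label{eq:nu}
\nu\ln\nu=\frac Z2\ln(\alpha Z).
\end{equation}
Note that $\nu\geq Z$ exactly when $\alpha\geq Z$. Our main result is the following.
\begin{theorem}\label{thm:main}
Let $\gamma$ be a waveform of finite type. Then, uniformly in $Z\geq1$,
\begin{equation*}
\frac{N_-}{\max\{Z,\nu\}}\to1,\qquad\frac{N_+}{\max\{Z,\nu\}}\to1,\qquad\textrm{as}\;\alpha Z\to\infty.
\end{equation*}
\end{theorem}
Solving \eqref{eq:nu} asymptotically we obtain two special cases.
\begin{corollary}\label{cor:main}
Let $\gamma$ be a waveform of finite type.
\begin{enumerate}
\item If $Z$ is fixed and $\alpha\to\infty$, then $N_\pm\sim\dfrac{Z\ln\alpha}{2\ln\ln\alpha}$.
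\item If $\alpha=Z^\beta$ with $\beta>-1$ and $Z\to\infty$, then $\dfrac{N_\pm}{Z}\to\max\left\{1,\dfrac{1+\beta}{2}\right\}$.
\end{enumerate}
\end{corollary}
\begin{remark}
Thus a proton binds any prescribed number $N$ of electrons once $\alpha$ is large, and the transition takes place at $\ln\alpha\sim2N\ln N$, whatever the polarization. For heavy atoms, asymptotic neutrality holds for $\beta\leq1$ and fails for $\beta>1$.
\end{remark}
The slow growth in Corollary \ref{cor:main} is due to the waveform being fixed. The next result shows exactly how much can be gained, in order of magnitude, by adding harmonics.
\begin{theorem}\label{thm:shape}
There are universal constants $c,C>0$ such that for all $Z\geq1$ and $\alpha>0$ every waveform satisfies
\begin{equation*}
N_+\leq C\pare{Z+(Z^2\alpha)^{1/3}},
\end{equation*}
while some trigonometric polynomial waveform, depending on $Z$ and $\alpha$, satisfies
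\begin{equation*}
N_-\geq c\pare{Z+(Z^2\alpha)^{1/3}}.
\end{equation*}
\end{theorem}
The upper bound holds, with the same proof, for every positive charge distribution of total charge $Z$ in a ball of radius $\alpha$. It is therefore a substitute for Lieb's bound in which the number of nuclei does not appear. Finally, the bound states of \eqref{eq:HN} are long-lived states of the original equation.
\begin{theorem}\label{thm:dyn}
Fix $N,Z,\alpha$ and a waveform $\gamma$, and let $\psi$ be an eigenfunction of $H_N$ with eigenvalue $E$. There is $C$ such that the solution $u^\omega$ of \eqref{eq:moving} with $u^\omega(0)=\psi$ satisfies
\begin{equation*}
\|u^\omega(t)-e^{-itE}\psi\|_{L^2}\leq C(1+|t|)\,\omega^{-1/4},\qquad t\in\R,\;\omega\geq1.
\end{equation*}
\end{theorem}
Together with Corollary \ref{cor:main} and \eqref{eq:KH}, this shows that under \eqref{eq:lab} a monochromatic field can keep any number of electrons attached to a proton, for as long as we wish and with probability as close to one as we wish.
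\begin{remark}
All statements concern the nonrelativistic dipole model, whose physical validity is limited when $\alpha\omega$ is large, see \cite{HWK}. The proofs apply without change to bosons and to any number of spin states. This differs from the case $\alpha=0$, where bosonic atoms are not asymptotically neutral \cite{BL}. We do not claim that the exponent $1/4$ is optimal.
\end{remark}

The heuristics behind \eqref{eq:nu} are simple. Near a charged curve the potential is logarithmic. An electron can approach the curve up to a distance $\sqrt{\alpha/Z}$, and so gains an energy proportional to $Z\ln\sqrt{\alpha Z}$. If $N$ electrons are lined up along the curve, their spacing is $\alpha/N$, and each of them pays an energy proportional to $N\ln N$, with the same factor. The effect is entirely due to correlations, like overcharging in classical electrolytes \cite{Le}.

Section \ref{sect:prel} fixes the notation and collects some standard facts. In Section \ref{sect:lower} we prove the lower bounds, by making a small hole in an $N$-electron ground state and inserting a further electron there. In Section \ref{sect:crit} we show that $N_+$ is essentially at most the total charge of any slowly varying superharmonic function which dominates the attraction up to the kinetic energy. The reduction to a classical problem by a partition of unity goes back to \cite{Si,LSST}, but here there is no distinguished centre, and the partition is built from the forces acting on the electrons. In Section \ref{sect:upper} we construct the dominating functions and complete the proofs of Theorems \ref{thm:main} and \ref{thm:shape}. Section \ref{sect:conv} contains the proof of Theorem \ref{thm:dyn}.

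\section{Preliminary results and notations}\label{sect:prel}
In this Section we rescale the problem and record the elementary estimates which are used later.

Let $\mu$ be the image under $\gamma$ of the Lebesgue measure on $[0,1)$. It is a probability measure on the unit ball. Measuring lengths in units of $\alpha$, we see that $\alpha H_N$ is unitarily equivalent to
\begin{equation}\label{eq:scaled}
\sum_{j=1}^N\pare{-\frac1{2\alpha}\Delta_j-ZV(x_j)}+\sum_{j<k}\frac1{|x_j-x_k|},\qquad V:=|\cdot|^{-1}\ast\mu .
\end{equation}
The numbers $N_\pm$ are not affected. Until the end of Section \ref{sect:upper}, $H_N$ denotes the operator \eqref{eq:scaled} and $E_N$ its ground state energy. We also put
\begin{equation}\label{eq:h}
h:=(\alpha Z)^{-1/2},\qquad\textrm{so that}\quad Zh^2=\frac1\alpha,\quad h=\nu^{-\nu/Z}.
\end{equation}
Since $Z\geq1$, we have $\nu\to\infty$ as $\alpha Z\to\infty$. Inequalities between operators are meant in the sense of quadratic forms on $H^1$.

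The potential $V$ is the sum of an $L^2$ function and an arbitrarily small bounded function. Hence $H_N$ is self-adjoint on $H^2$, and the HVZ theorem applies (see for instance \cite[Chapter 3]{CFKS}).
\begin{theorem}[Hunziker, van Winter, Zhislin]\label{thm:HVZ}
The essential spectrum of $H_N$ is $[E_{N-1},\infty)$. In particular $E_N\leq E_{N-1}$, and $E_N$ is an eigenvalue if the inequality is strict.
\end{theorem}
We write $B(x,t)$ for the closed ball, and for $s\geq0$ we set
\begin{equation*}
g_s(x):=\frac1{\max\{|x|,s\}},\qquad V_s:=g_s\ast\mu .
\end{equation*}
For $s>0$, $g_s$ is the potential of a unit charge spread uniformly on a sphere of radius $s$. It is superharmonic and $|\nabla g_s|\leq g_s^2$. For every finite positive measure $\sigma$,
\begin{equation}\label{eq:layer}
g_s\ast\sigma(x)=\int_s^\infty\sigma(B(x,t))\frac{dt}{t^2}.
\end{equation}
The part of the Coulomb potential which is removed by this cut-off is controlled by the kinetic energy.
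\begin{lemma}\label{lemma:short}
There is a universal $C$ such that for $f\in H^1(\R^3)$, $y\in\R^3$ and $0<s\leq t$,
\begin{equation}\label{eq:local}
\int_{B(y,t)}\frac{|f(x)|^2}{|x-y|}dx\leq C\int_{B(y,t)}\pare{s|\nabla f|^2+s^{-1}|f|^2}dx .
\end{equation}
Moreover, for every finite positive measure $\sigma$ and $\ell>0$,
\begin{equation}\label{eq:short}
\int\big((g_0-g_\ell)\ast\sigma\big)|f|^2dx\leq C\int\sigma(B(x,\ell))\pare{\ell|\nabla f|^2+\ell^{-1}|f|^2}dx .
\end{equation}
\end{lemma}
\proof
For $s=t=1$, \eqref{eq:local} follows from H\"older's inequality and the embedding of $H^1$ into $L^6$ on the unit ball. Scaling gives the case $s=t$, and outside $B(y,s)$ we use $|x-y|^{-1}\leq s^{-1}$. To get \eqref{eq:short}, take $s=t=\ell$ and integrate in $d\sigma(y)$.
\qed

\smallskip
We denote by $\Theta$ the set of zeros of $\gamma'$ modulo $1$. If $\gamma$ is of finite type, then $\Theta$ is finite and there are $c_\gamma>0$ and $m\geq1$ such that
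\begin{equation}\label{eq:type}
|\gamma'(\theta)|\geq c_\gamma\dist(\theta,\Theta)^m,
\end{equation}
where the distance is taken to be $1$ if $\Theta$ is empty. Finally, suppose that $|\gamma'-\xi|\leq\eps|\xi|$ on an interval $I$, for some $\xi\neq0$ and $\eps<1$. Then $|\gamma(\theta)-\gamma(\theta')|\geq(1-\eps)|\xi||\theta-\theta'|$ on $I$, and consequently
\begin{equation}\label{eq:straight}
|\{\theta\in I:\gamma(\theta)\in B(x,t)\}|\leq\frac{2t}{(1-\eps)|\xi|}\qquad\textrm{for all}\;x\in\R^3,\;t>0.
\end{equation}

\section{Binding Estimates}\label{sect:lower}
In this Section we establish the lower bounds in Theorems \ref{thm:main} and \ref{thm:shape}. The first statement below is Zhislin's theorem \cite{Zh} in our setting.
\begin{theorem}\label{thm:lower}
\begin{enumerate}
\item For every waveform, $N_-\geq Z$.
\item If $\gamma$ is of finite type, then $N_-\geq(1-o(1))\max\{Z,\nu\}$ as $\alpha Z\to\infty$.
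\item For all $Z\geq1$ and $\alpha>0$ there is a trigonometric polynomial waveform with $N_-\geq c(Z+(Z^2\alpha)^{1/3})$, where $c>0$ is universal.
\end{enumerate}
\end{theorem}
We need two lemmas. In the first, $\ell$ is the size of the inserted electron, $s$ is the size of the hole around it, and $\sigma$ is the distribution of its position.
\begin{lemma}\label{lemma:insert}
Let $0<\ell\leq s$, let $\sigma$ be a finite positive measure, and let $v$ be a bounded Borel function with $0\leq v\leq V_\ell$ on the support of $\sigma$. If $n\geq0$ satisfies
\begin{equation}\label{eq:insert}
Z\int v\,d\sigma>\frac{\pi^2\sigma(\R^3)}{2\alpha\ell^2}+n\|g_s\ast\sigma\|_\infty
+n\pare{Z\|v\|_\infty+\frac1{\alpha s^2}}\sup_x\sigma(B(x,2s)),
\end{equation}
then $N_->n$.
\end{lemma}
\proof
We show by induction that $E_{N+1}<E_N$ for all integers $0\leq N\leq n$. By Theorem \ref{thm:HVZ} and the induction hypothesis, $H_N$ has a normalized ground state $\psi$. Let $\rho$ be its one-particle density, so that $\int\rho=N$. For $N=0$ we take $\psi=1$ and $\rho=0$.

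For $y$ in the support of $\sigma$ put
\begin{equation*}
F_y:=\prod_{k=1}^N\chi(x_k-y),\quad\chi(x):=\min\{1,(|x|/s-1)_+\},\quad n_y:=\int_{B(y,2s)}\rho .
\end{equation*}
Then $1-n_y\leq\|F_y\psi\|^2\leq1$, and the eigenvalue equation gives
\begin{equation*}
\langle F_y\psi,(H_N-E_N)F_y\psi\rangle=\frac1{2\alpha}\int|\nabla F_y|^2|\psi|^2\leq\frac{n_y}{2\alpha s^2}.
\end{equation*}
Let $\phi_y$ be the normalized Dirichlet ground state of $B(y,\ell)$, with a fixed spin, so that $\|\nabla\phi_y\|^2=\pi^2/\ell^2$. By Newton's theorem $|\phi_y|^2\ast g_0\geq g_\ell(\cdot-y)$, with equality outside $B(y,\ell)$. In particular $\int V|\phi_y|^2\geq V_\ell(y)\geq v(y)$.

Now antisymmetrize $F_y\psi\otimes\phi_y$. This produces $N+1$ terms, and in the $j$-th of them $x_j$ is the only variable within distance $\ell$ of $y$. The terms are thus nonzero on disjoint sets, and there are no exchange contributions to the norm or to the energy. The variational principle yields
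\begin{equation*}
(E_{N+1}-E_N)\|F_y\psi\|^2\leq\frac{\pi^2}{2\alpha\ell^2}-Zv(y)(1-n_y)+g_s\ast\rho(y)+\frac{n_y}{2\alpha s^2}.
\end{equation*}
We integrate in $d\sigma(y)$. Since $\int g_s\ast\rho\,d\sigma\leq N\|g_s\ast\sigma\|_\infty$ and $\int n_y\,d\sigma\leq N\sup_x\sigma(B(x,2s))$, the integral of the right hand side is negative by \eqref{eq:insert}. Hence $E_{N+1}<E_N$.
\qed

\smallskip
For a curve, the right choice of $\sigma$ is the arclength $\haus$, after removing the places where different branches come close to each other.
\begin{lemma}\label{lemma:arc}
Let $\gamma$ be of finite type and $0<\eps<1/10$. There are a finite positive measure $\sigma$ and constants $t_0,L>0$ such that
\begin{equation}\label{eq:sigma1}
\sigma(B(x,t))\leq2\,\frac{1+\eps}{1-\eps}\,t\qquad\textrm{for}\;x\in\R^3,\;t\leq t_0,
\end{equation}
and, for all sufficiently small $\ell$,
\begin{equation}\label{eq:sigma2}
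\int\min\{V_\ell,2L\ln(1/\ell)\}\,d\sigma\geq2(1-2\eps)\ln(1/\ell).
\end{equation}
\end{lemma}
\proof
Let $\lambda(y)$ be the sum of $|\gamma'(\theta)|^{-1}$ over all $\theta\in[0,1)\setminus\Theta$ with $\gamma(\theta)=y$. By the area formula, $\mu=\lambda\haus$. If $\theta_0$ is such a preimage of $y$ and $\eta>0$, then $|\gamma(\theta)-y|\leq(1+\eta)|\gamma'(\theta_0)||\theta-\theta_0|$ on a small interval around $\theta_0$. This interval contributes at least
\begin{equation*}
\frac{2\ln(1/\ell)}{(1+\eta)|\gamma'(\theta_0)|}-O(1)
\end{equation*}
to $V_\ell(y)$. Adding the contributions of any finite number of preimages, we find
\begin{equation}\label{eq:liminf}
\liminf_{\ell\to0}\frac{V_\ell(y)}{\ln(1/\ell)}\geq2\lambda(y).
\end{equation}

Choose finitely many disjoint compact intervals $I_i\subset[0,1)$ of total length greater than $1-\eps$, and vectors $\xi_i\neq0$, such that $|\gamma'-\xi_i|\leq\eps|\xi_i|$ on $I_i$. The union of the arcs $\gamma(I_i)$ has $\mu$-measure greater than $1-\eps$. By inner regularity and monotone convergence there are compact sets $D_i\subset\gamma(I_i)\setminus\bigcup_{j<i}\gamma(I_j)$ and $L>0$ such that $D:=\bigcup_iD_i$ satisfies
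\begin{equation*}
\int_D\min\{\lambda,L\}\,d\haus>1-2\eps .
\end{equation*}
Let $\sigma$ be the restriction of $\haus$ to $D$. Then \eqref{eq:sigma2} follows from \eqref{eq:liminf} and Fatou's lemma. The sets $D_i$ are compact and disjoint, so a sufficiently small ball meets at most one of them. Since $|\gamma'|\leq(1+\eps)|\xi_i|$ on $I_i$, \eqref{eq:sigma1} follows from \eqref{eq:straight}.
\qed

\smallskip
We can now prove Theorem \ref{thm:lower}.
\proof
(1) Fix $0\leq n<Z$. Let $\sigma$ be the uniform probability measure on the sphere $|y|=R$, and take $\ell=s=R^{2/3}$ and $v=1/(R+1)$. We have $g_s\ast\sigma\leq1/R$ and $\sigma(B(x,2s))\leq CR^{-2/3}$. As $R\to\infty$, the two sides of \eqref{eq:insert} are at least $Z/R+o(1/R)$ and at most $n/R+o(1/R)$, respectively. Hence $N_->n$.

(2) Fix $0<\eps<1/10$. If $\nu\leq(1+\eps)Z$, part (1) gives $N_-\geq\max\{Z,\nu\}/(1+\eps)$. Otherwise we put $\ell=h$ and $s=\nu^{-1-\eps}$, so that $\ell\leq s$ by \eqref{eq:h}. We take $\sigma$ from Lemma \ref{lemma:arc} and $v=\min\{V_h,2L\ln(1/h)\}$. Since $Z\ln(1/h)=\nu\ln\nu$, the left hand side of \eqref{eq:insert} is at least $2(1-2\eps)\nu\ln\nu$.

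We estimate the right hand side for $n\leq\nu$, with constants depending on $\gamma$ and $\eps$. The first term is at most $CZ\leq C\nu$. By \eqref{eq:layer} and \eqref{eq:sigma1}, the second is at most
\begin{equation*}
2n\frac{(1+\eps)^2}{1-\eps}\ln\nu+C\nu .
\end{equation*}
As $1/(\alpha s^2)\leq1/(\alpha h^2)=Z$, the third is at most $C\nu s\cdot\nu\ln\nu=o(\nu\ln\nu)$. Now $(1-6\eps)(1+\eps)^2<(1-2\eps)(1-\eps)$, so \eqref{eq:insert} holds with $n=(1-6\eps)\nu$ when $\nu$ is large. Since $\eps$ is arbitrary, (2) follows.

(3) By part (1) we may assume $\alpha\geq C_0Z$, with $C_0$ a large universal constant. Let $K$ be the integer part of $(Z^2\alpha)^{1/3}$. Choose points $y_1,\dotsc,y_K$ in the unit ball at mutual distances greater than $4s$, where $s=c_0K^{-1/3}$ and $c_0$ is universal. Put
\begin{equation*}
\sigma=\frac1K\sum_{i=1}^K\delta_{y_i},\qquad\ell=\frac{4\pi^2K}{\alpha Z},\qquad v=\frac1{2K\ell}.
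\end{equation*}
We have $K^{4/3}\leq\alpha^{-5/9}\alpha Z$, and so $\ell\leq s$ if $C_0$ is large.

Let $\gamma_0$ be the periodic step function which spends the time $1/K$ at each $y_i$. Its Fej\'er means are trigonometric polynomials with values in the unit ball, and they converge to $\gamma_0$ almost everywhere. Since $\int_0^1g_\ell(y_i-\gamma_0(\theta))d\theta\geq2v$, one of them satisfies $V_\ell(y_i)\geq v$ for all $i$. This is our waveform.

We have $\sigma(B(x,2s))\leq1/K$, and $\sigma(B(x,t))\leq C\min\{1,t^3\}$ for $t\geq s$. Thus $g_s\ast\sigma\leq C$. Moreover
\begin{equation*}
\frac{\pi^2}{2\alpha\ell^2}=\frac{Zv}4,\qquad\frac1{\alpha s^2}\leq Zv,\qquad Zv=\frac{\alpha Z^2}{8\pi^2K^2}\geq\frac K{8\pi^2}.
\end{equation*}
The right hand side of \eqref{eq:insert} is therefore at most $Zv(1/4+Cn/K)$, and the inequality holds for $n=cK$.
\qed

\section{A Criterion for the Absence of Binding}\label{sect:crit}
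In this Section $\mu$ may be any probability measure on the unit ball. We call $U:\R^3\to(0,\infty)$ a \emph{potential of charge} $M$ if it is bounded, Lipschitz and superharmonic, and $|x|U(x)\to M$ as $|x|\to\infty$. Both of our upper bounds come from the following result.
\begin{theorem}\label{thm:crit}
For every $\eps>0$ there is $\delta>0$, depending only on $\eps$, with the following property. If $U$ is a potential of charge $M$ such that
\begin{gather}
ZV\leq-\frac1{2\alpha}\Delta+U,\label{eq:A}\\
|\nabla U|\leq\delta\min\{U^2,\sqrt\alpha\,U^{3/2}\}\quad\textrm{almost everywhere},\label{eq:B}
\end{gather}
then $N_+\leq(1+\eps)M$.
\end{theorem}
\begin{remark}\label{rem:sum}
Condition \eqref{eq:B} says that $U$ is almost constant on two length scales. On the first, $1/U$, the repulsion of a single electron is comparable with $U$. On the second, $(\alpha U)^{-1/2}$, the same is true of the kinetic energy. If \eqref{eq:B} holds for finitely many positive functions, it holds for their sum with the same $\delta$.
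\end{remark}
We begin with the classical counterpart of Theorem \ref{thm:crit}. It plays the role of the electrostatic lemma of \cite{LSST}, and like that lemma it rests on potential theory.
\begin{lemma}\label{lemma:count}
Let $0<\eps\leq1/100$, $m_0=\lceil\eps^{-3}\rceil$ and $\eta=2^{-m_0}\eps^2$. Let $U$ be a potential of charge $M$, and let $r>0$ be a Lipschitz function with $|\nabla r|\leq\eta$ and $r|\nabla U|\leq\eta U$. If $q>0$ and $x_1,\dotsc,x_n\in\R^3$ satisfy
\begin{equation*}
\Phi_j:=\sum_{k=1}^ng_{r(x_j)}(x_j-x_k)\leq qU(x_j)\qquad\textrm{for all}\;j,
\end{equation*}
then $(1-5\eps)n\leq qM$.
\end{lemma}
\proof
We first find a scale on which most points are not part of a dense cluster. Let $t_{j,i}=2^ir(x_j)$, and let $n_{j,i}$ be the number of indices $k$ with $|x_k-x_j|\leq t_{j,i}/\eps$. Applying \eqref{eq:layer} to $\sum_k\delta_{x_k}$ and keeping only the intervals $[t_{j,i}/\eps,2t_{j,i}/\eps]$, we get
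\begin{equation*}
\Phi_j\geq\frac\eps2\sum_{i=0}^{m_0-1}\frac{n_{j,i}}{t_{j,i}}.
\end{equation*}
Hence for some $i<m_0$ we have $\sum_jn_{j,i}/(t_{j,i}\Phi_j)\leq2\eps^2n$. For this $i$, the set $\mathcal J$ of indices with $n_{j,i}/t_{j,i}\leq\eps\Phi_j$ has at least $(1-2\eps)n$ elements. Write $t=2^ir$ and $t_j=t(x_j)$. Then $|\nabla t|\leq\eps^2$ and $t|\nabla\ln U|\leq\eps^2$.

Consider the function
\begin{equation*}
P(y):=\sum_{k\in\mathcal J}g_{t_k}(y-x_k),
\end{equation*}
and let $y\in B(x_j,t_j)$ with $j\in\mathcal J$. If $|x_k-x_j|\leq t_j/\eps$, then $t_k\geq(1-\eps)t_j$. These terms contribute at most $\eps\Phi_j/(1-\eps)$ to $P(y)$. For the other terms $|y-x_k|\geq(1-\eps)|x_j-x_k|$ and $|x_j-x_k|>r(x_j)$, so they contribute at most $\Phi_j/(1-\eps)$. Integrating $\nabla\ln U$ from $x_j$ to $y$, we also see that $U(x_j)\leq(1+\eps)U(y)$. Therefore
\begin{equation}\label{eq:dom}
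P\leq\frac{(1+\eps)^2}{1-\eps}\,qU
\end{equation}
on the union of the balls $B(x_j,t_j)$, $j\in\mathcal J$. Outside this union $P$ is harmonic, and it vanishes at infinity. Since $U$ is positive and superharmonic, \eqref{eq:dom} holds everywhere by the maximum principle. Multiplying by $|y|$ and letting $|y|\to\infty$, we obtain $(1-2\eps)n\leq(1+\eps)^2(1-\eps)^{-1}qM$, which implies the claim.
\qed

\smallskip
We turn to the proof of Theorem \ref{thm:crit}.
\proof
It is enough to show that $N_+\leq(1+10\eps)M$ for $0<\eps\leq1/100$. Let $\eta$ be as in Lemma \ref{lemma:count}, choose $p\geq1$ with $\eps^2(1+\eps)^{2p}>1$, and set
\begin{equation*}
\delta:=\frac{\eta^2}{2p},\qquad r:=\frac1\eta\pare{\frac1U+\frac p{\sqrt{\alpha U}}}.
\end{equation*}
By \eqref{eq:B} we have $r|\nabla U|\leq\eta U$, and hence $|\nabla r|\leq r|\nabla U|/U\leq\eta$. Moreover
\begin{equation}\label{eq:r}
\frac1r\leq\eta U,\qquad\frac{p^2}{\alpha r^2}\leq\eta^2U .
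\end{equation}

Let $N>(1+10\eps)M$. On $\R^{3N}$ we define $r_j=r(x_j)$, $\Phi_j=\sum_{k=1}^Ng_{r_j}(x_j-x_k)$, and
\begin{equation*}
R_j:=\frac{\Phi_j}{U(x_j)},\qquad G_j:=\frac{R_j^p}{\sqrt{U(x_j)}},\qquad S^2:=\sum_{j=1}^NG_j^2,\qquad J_j:=\frac{G_j}S .
\end{equation*}
Then $\sum_jJ_j^2=1$, and $J_j$ is symmetric in the variables other than $x_j$. This partition of unity favours the electrons for which the ratio of repulsion to attraction is largest.

The function $\max\{|x_j-x_k|,r(x_j)\}$ is $1$-Lipschitz in $x_j$ and in $x_k$. Hence the gradient of each term of $\Phi_j$ in either variable is at most $1/r_j$ times that term. It follows that the full gradients on $\R^{3N}$ satisfy $|\nabla\ln\Phi_j|\leq\sqrt2/r_j$ and $|\nabla\ln G_j|\leq2p/r_j$. Since
\begin{equation*}
\nabla J_j=J_j\Big(\nabla\ln G_j-\sum_kJ_k^2\nabla\ln G_k\Big),
\end{equation*}
we deduce from \eqref{eq:r} that
\begin{equation}\label{eq:IMSerr}
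\frac1{2\alpha}\sum_j|\nabla J_j|^2\leq\frac1{2\alpha}\sum_jJ_j^2|\nabla\ln G_j|^2\leq2\eta^2\sum_jJ_j^2U(x_j).
\end{equation}
In particular the $J_j$ are Lipschitz.

Let $\psi\in H^1$ be antisymmetric and normalized. The function $J_j\psi$ is antisymmetric in the $N-1$ electrons other than the $j$-th, whose Hamiltonian is thus bounded below by $E_{N-1}$. For the $j$-th electron we use \eqref{eq:A} together with
\begin{equation*}
\sum_{k\neq j}\frac1{|x_j-x_k|}\geq\Phi_j-\frac1{r_j}\geq(R_j-\eta)U(x_j).
\end{equation*}
This gives
\begin{equation*}
\langle J_j\psi,(H_N-E_{N-1})J_j\psi\rangle\geq\int J_j^2U(x_j)(R_j-1-\eta)|\psi|^2 .
\end{equation*}
The IMS formula $H_N=\sum_jJ_jH_NJ_j-\frac1{2\alpha}\sum_j|\nabla J_j|^2$ and \eqref{eq:IMSerr} now yield, with $a:=1+\eps\geq1+\eta+2\eta^2$,
\begin{equation}\label{eq:pos}
\langle\psi,(H_N-E_{N-1})\psi\rangle\geq\int\frac1{S^2}\sum_{j=1}^NR_j^{2p}(R_j-a)\,|\psi|^2 .
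\end{equation}

It remains to see that the sum is positive at every point of $\R^{3N}$. Deleting points can only decrease $\Phi_j$, so Lemma \ref{lemma:count} applies with $q=a^2$ to those $x_j$ for which $R_j\leq a^2$. Their number is at most
\begin{equation*}
\frac{(1+\eps)^2}{1-5\eps}M\leq\frac{(1+\eps)^2}{(1-5\eps)(1+10\eps)}N\leq(1-\eps)N .
\end{equation*}
Thus at least $\eps N$ terms of the sum exceed $\eps a^{4p+1}$, while every term is at least $-a^{2p+1}$. The sum is therefore at least $Na^{2p+1}(\eps^2a^{2p}-1)>0$. By \eqref{eq:pos}, $\langle\psi,H_N\psi\rangle>E_{N-1}\geq E_N$ for every normalized $\psi$, and so $E_N$ is not an eigenvalue.
\qed

\section{Upper Bounds on the Number of Electrons}\label{sect:upper}
In this Section we construct potentials $U$ to which Theorem \ref{thm:crit} applies. Combined with Theorem \ref{thm:lower}, the two constructions prove Theorems \ref{thm:main} and \ref{thm:shape}.

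\subsection{Waveforms of finite type}
Put
\begin{equation*}
M_0:=\max\{Z,\nu\},\qquad\kappa:=M_0/Z,\qquad Q:=\min\{1/h,M_0\}.
\end{equation*}
By \eqref{eq:h}, $Q=\nu$ if $\nu\geq Z$, while $Q=1/h$ and $\kappa=1$ otherwise. In both cases
\begin{equation}\label{eq:Q}
h=Q^{-\kappa},\qquad M_0\geq Q,\qquad\alpha M_0=\kappa h^{-2}\geq Q^2,
\end{equation}
and $Q\to\infty$ as $\alpha Z\to\infty$. We fix $\eps>0$, small in terms of $\gamma$, and set
\begin{equation*}
\tau:=Q^{-\eps},\qquad d:=Q^{-1+\eps}.
\end{equation*}
In this subsection $C$ depends only on $\gamma$, and $Q$ is assumed to be large in terms of $\gamma$ and $\eps$. We split
\begin{equation*}
\mu=\mu_{\rm reg}+\sum_{\theta_0\in\Theta}\mu_{\theta_0},
\end{equation*}
where $\mu_{\theta_0}$ is the image of the Lebesgue measure on the interval $|\theta-\theta_0|<\tau$.

The first lemma explains the factor $\kappa$. Smoothing the curve on the scale $d$ instead of $h$ divides the logarithm by about $\kappa$, and this is made up for by increasing the charge.
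\begin{lemma}\label{lemma:reg}
We have $Zg_0\ast\mu_{\rm reg}\leq-C\tau\alpha^{-1}\Delta+U_0$, where $U_0:=(1+C\eps)M_0V_d$.
\end{lemma}
\proof
Let $w=\tau^{m+1}$, with $m$ as in \eqref{eq:type}, and fix $x\in\R^3$. In the set
\begin{equation*}
T_x:=\{\theta\;(\mathrm{mod}\;1):\dist(\theta,\Theta)\geq\tau,\;|\gamma(\theta)-x|\leq d\}
\end{equation*}
choose a maximal family of points $\theta_i$ at mutual distances at least $2w$. There are at most $1/w$ of them, and $u_i:=|\gamma'(\theta_i)|\geq c_\gamma\tau^m$. Hence
\begin{equation*}
\Lambda:=\sum_iu_i^{-1}\leq C\tau^{-2m-1}.
\end{equation*}
For $|\theta-\theta_i|\leq2w$ we have $|\gamma'(\theta)-\gamma'(\theta_i)|\leq Cw\leq\eps u_i$. These intervals cover $T_x$, so by \eqref{eq:straight}
\begin{equation}\label{eq:up}
\mu_{\rm reg}(B(x,t))\leq\frac{2\Lambda t}{1-\eps},\qquad t\leq d .
\end{equation}
On the other hand the intervals $|\theta-\theta_i|<w$ are disjoint, and on them $|\gamma(\theta)-x|\leq d+(1+\eps)u_i|\theta-\theta_i|$. With $d_1:=c_\gamma\tau^mw$ this gives
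\begin{equation*}
\mu(B(x,t))\geq\frac{2\Lambda(t-d)}{1+\eps},\qquad d\leq t\leq d_1 .
\end{equation*}
Since $d_1/d=c_\gamma Q^{1-(2m+2)\eps}$, formula \eqref{eq:layer} shows that
\begin{equation*}
V_d(x)\geq\frac{2\Lambda}{1+\eps}\pare{\ln\frac{d_1}d-1}\geq2\Lambda(1-C\eps)\ln Q .
\end{equation*}
Comparing with \eqref{eq:up}, we arrive at
\begin{equation}\label{eq:key}
\mu_{\rm reg}(B(x,t))\leq\frac{(1+C\eps)\,t}{\ln Q}V_d(x),\qquad t\leq d .
\end{equation}

Now let $\ell=hw$. By \eqref{eq:Q}, $\ln(d/\ell)=(\kappa-1+(m+2)\eps)\ln Q>0$. From \eqref{eq:layer} and \eqref{eq:key},
\begin{equation*}
g_\ell\ast\mu_{\rm reg}\leq V_d+(1+C\eps)\frac{\ln(d/\ell)}{\ln Q}V_d\leq(1+C\eps)\kappa V_d .
\end{equation*}
For the remaining part we use \eqref{eq:short}. By \eqref{eq:up} and the bound on $\Lambda$ we have $\ell\mu_{\rm reg}(B(x,\ell))\leq C\tau h^2$. By \eqref{eq:key} we have $\ell^{-1}\mu_{\rm reg}(B(x,\ell))\leq\eps V_d(x)$. Hence
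\begin{equation*}
(g_0-g_\ell)\ast\mu_{\rm reg}\leq-C\tau h^2\Delta+C\eps V_d .
\end{equation*}
We add the last two estimates and multiply by $Z$.
\qed

\smallskip
The potential is much deeper at the turning points, but these can be covered by point charges which are small compared with $M_0$.
\begin{lemma}\label{lemma:turn}
Let $\theta_0\in\Theta$ and $y_0=\gamma(\theta_0)$, and put $M_1=\tau^{1/3}M_0$ and $\ell_1=\tau^{-1/2}h^2$. Then
\begin{equation*}
Zg_0\ast\mu_{\theta_0}\leq-C\tau\alpha^{-1}\Delta+U_{\theta_0},\qquad U_{\theta_0}:=M_1g_{\ell_1}(\cdot-y_0).
\end{equation*}
\end{lemma}
\proof
By Taylor's formula $\gamma(\theta)-y_0=(\theta-\theta_0)^k\zeta(\theta)$, with $k\geq2$, $\zeta$ smooth and $\zeta(\theta_0)\neq0$. Hence the derivative of $\ln|\gamma(\theta)-y_0|$ has modulus at least $1/\tau$ for $0<|\theta-\theta_0|<\tau$. If $t\leq|x-y_0|/2$, the condition $\gamma(\theta)\in B(x,t)$ confines this logarithm to an interval of length at most $4t/|x-y_0|$. As the total mass of $\mu_{\theta_0}$ is $2\tau$, we get for all $x$ and $t$
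\begin{equation}\label{eq:turn}
\mu_{\theta_0}(B(x,t))\leq8\tau\min\{1,t/|x-y_0|\}.
\end{equation}
It follows that
\begin{equation*}
g_{h^2}\ast\mu_{\theta_0}(x)\leq C\tau\ln(1/h)\,g_{h^2}(x-y_0).
\end{equation*}
Indeed, for $|x-y_0|\leq4$ this comes from \eqref{eq:layer} and \eqref{eq:turn}, and for $|x-y_0|>4$ it holds because $\mu_{\theta_0}$ is supported in $B(y_0,2)$. Next, \eqref{eq:short} with $\ell=h^2$ and \eqref{eq:turn} give
\begin{equation*}
(g_0-g_{h^2})\ast\mu_{\theta_0}\leq-C\tau h^2\Delta+C\tau g_{h^2}(\cdot-y_0).
\end{equation*}
We add these bounds and multiply by $Z$. The Lemma follows since $Z\ln(1/h)=M_0\ln Q$, $g_{h^2}\leq\tau^{-1/2}g_{\ell_1}$ and $C\tau^{1/2}\ln Q\leq\tau^{1/3}$.
\qed

\smallskip
We are now in a position to prove Theorem \ref{thm:main}.
\proof
Let $U=U_0+\sum_{\theta_0\in\Theta}U_{\theta_0}$. This is a potential of charge at most $(1+C\eps)M_0$, and it satisfies \eqref{eq:A} by Lemmas \ref{lemma:reg} and \ref{lemma:turn}. By Remark \ref{rem:sum} we may check \eqref{eq:B} term by term.

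For $|y|\leq1$ we have
\begin{equation*}
\frac1{1+|x|}\leq g_d(x-y)\leq\frac3{d(1+|x|)}.
\end{equation*}
Together with $|\nabla g_d|\leq g_d^2$, this gives $|\nabla V_d|\leq3d^{-1}\min\{V_d^2,V_d^{3/2}\}$. Thus $U_0$ satisfies \eqref{eq:B} with the constant
\begin{equation*}
\max\left\{\frac3{dM_0},\frac3{d\sqrt{\alpha M_0}}\right\}\leq\frac3{dQ}=3\tau,
\end{equation*}
where we used \eqref{eq:Q}. Similarly $|\nabla g_{\ell_1}|\leq g_{\ell_1}^2\leq\ell_1^{-1/2}g_{\ell_1}^{3/2}$, so $U_{\theta_0}$ satisfies \eqref{eq:B} with the constant
\begin{equation*}
\max\left\{\frac1{M_1},\frac1{\sqrt{\alpha M_1\ell_1}}\right\}\leq\max\{Q^{-1+\eps/3},\tau^{1/12}\}.
\end{equation*}
Both constants tend to zero as $Q\to\infty$. Theorem \ref{thm:crit} therefore gives $N_+\leq(1+C\eps)M_0$ for large $Q$. Since $\eps$ is arbitrary and $N_-\leq N_+$, Theorem \ref{thm:lower}(2) completes the proof.
\qed

\subsection{Arbitrary waveforms}
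For a general $\mu$ no single smoothing length is adequate. We let it depend on the point through the local charge, in the manner of the Fefferman--Phong analysis of Schr\"odinger operators \cite{Fe}. This leads to the proof of Theorem \ref{thm:shape}.
\proof
The lower bound is Theorem \ref{thm:lower}(3). For the upper bound we may assume $\alpha\geq1$, because an amplitude $\alpha<1$ can be absorbed into the waveform. Let $\delta\leq1$ be given by Theorem \ref{thm:crit} with $\eps=1$, and put
\begin{equation*}
K_1:=8\delta^{-2},\qquad M:=K_2\pare{Z+(Z^2\alpha)^{1/3}},
\end{equation*}
where the universal constant $K_2\geq2K_1$ is chosen below. Here $C$ denotes universal constants which do not depend on $K_2$. Define
\begin{equation*}
t(x):=\min\left\{t>0:M\mu(B(x,t))\geq K_1\pare{1+\frac1{\alpha t}}\right\}.
\end{equation*}
This function is bounded away from zero. It is $1$-Lipschitz, because $B(x,t)\subset B(y,t+|x-y|)$, and $t\leq2$ on the unit ball. Hence
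\begin{equation*}
U(x):=M\int g_{t(y)}(x-y)\,d\mu(y)
\end{equation*}
is a potential of charge $M$, and $U\geq M/3$ on $B(0,2)$.

We first verify \eqref{eq:B}. For every $y$ we have $g_{t(y)}(x-y)\leq2/t(x)$, and for $y\in B(x,t(x))$ we have $g_{t(y)}(x-y)\geq1/(2t(x))$. Consequently
\begin{equation}\label{eq:Ut}
|\nabla U|\leq\frac{2U}t,\qquad U\geq\frac{K_1}{2t}\pare{1+\frac1{\alpha t}}.
\end{equation}
The second inequality gives $1/t\leq2U/K_1$ and $1/t\leq(2\alpha U/K_1)^{1/2}$. Inserting these in the first, we obtain \eqref{eq:B}.

To verify \eqref{eq:A}, observe that $|x-y|^{-1}\leq4g_{t(y)}(x-y)$ when $|x-y|>t(y)/4$. Therefore
\begin{equation*}
ZV\leq\frac4{K_2}U+Y,\qquad Y(x):=Z\int_{\{y:|x-y|\leq t(y)/4\}}\frac{d\mu(y)}{|x-y|}.
\end{equation*}
Let $z:=K_1Z/M\leq C/K_2$ and $s_0:=1/(K_2\alpha z)$. We apply \eqref{eq:local} on $B(y,t(y)/4)$ with $s=\min\{t(y)/4,s_0\}$, and integrate in $d\mu(y)$. If $|y|\leq1$ and $|x-y|\leq t(y)/4$, then
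\begin{equation*}
|x|\leq2,\qquad\tfrac34t(y)\leq t(x)\leq\tfrac54t(y),\qquad y\in B(x,t(x)/3).
\end{equation*}
By the minimality of $t(x)$, $Z\mu(B(x,t(x)/3))\leq z(1+3/(\alpha t(x)))$. Fubini's theorem then gives
\begin{equation*}
\int Y|f|^2\leq Cz\int_{B(0,2)}\pare{1+\frac1{\alpha t}}\pare{\min\{t,s_0\}|\nabla f|^2+\pare{\frac1t+\frac1{s_0}}|f|^2}dx .
\end{equation*}
The coefficient of $|\nabla f|^2$ is at most $Cz(s_0+1/\alpha)\leq C/(K_2\alpha)$. The coefficient of $|f|^2$ is a constant multiple of
\begin{equation*}
\frac zt\pare{1+\frac1{\alpha t}}+\frac{K_2z^2}t+K_2z^2\alpha .
\end{equation*}
By \eqref{eq:Ut}, the first two terms are at most $CU/K_2$. Since $Z^2\alpha\leq(M/K_2)^3$, the third is at most $CM/K_2^2$, hence at most $CU/K_2$ on $B(0,2)$. Altogether
\begin{equation*}
ZV\leq\frac C{K_2}\pare{-\frac1\alpha\Delta+U}.
\end{equation*}
This implies \eqref{eq:A} when $K_2$ is large, and Theorem \ref{thm:crit} gives $N_+\leq2M$.
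\qed

\section{Convergence Result for High Frequencies}\label{sect:conv}
In this Section we prove Theorem \ref{thm:dyn}. We return to the original units, so that $H_N$ is given by \eqref{eq:HN}. We smooth the Coulomb singularity and then integrate the oscillating term by parts in time. This method was used in \cite{AAHM}, following \cite{CS}, for a one-particle nonlinear equation with a moving Coulomb potential. Here it is applied to an eigenfunction, whose regularity yields a rate.

The Hamiltonian in \eqref{eq:lab} is self-adjoint on the fixed domain $H^2$ and depends smoothly on $t$. By Kato's theorem \cite[Theorem X.70]{RS} it generates a unitary propagator, and data in $H^2$ give solutions in $C(\R;H^2)\cap C^1(\R;L^2)$. The transformation \eqref{eq:KH} preserves this class, so the same holds for \eqref{eq:moving}.
\proof
For $0\leq s\leq1$ let $w_s(x)=(|x|^2+s^2)^{-1/2}$, and define
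\begin{equation*}
f_s(\theta):=-Z\sum_{j=1}^N\pare{w_s(x_j-\alpha\gamma(\theta))-\int_0^1w_s(x_j-\alpha\gamma(\theta'))d\theta'}\psi .
\end{equation*}
Then $f_0(\theta)=(H_N(\theta)-E)\psi$, and $f_s$ has mean zero in $\theta$. Direct computation gives
\begin{equation*}
\|w_0-w_s\|_{L^2}=Cs^{1/2},\quad w_s\leq\frac1s,\quad|\nabla w_s|\leq\frac1{s|x|},\quad\|\Delta w_s\|_{L^2}=Cs^{-3/2}.
\end{equation*}
Since $\psi\in H^2$, Sobolev's embedding shows that $\psi$ is bounded in $x_j$ with values in the $L^2$ space of the other variables. Using this and Hardy's inequality for $\nabla_j\psi$, we find, uniformly in $\theta$,
\begin{equation*}
\|f_s(\theta)-f_0(\theta)\|_{L^2}\leq Cs^{1/2},\qquad\|f_s(\theta)\|_{H^2}\leq Cs^{-3/2}.
\end{equation*}
The primitive $F(\theta):=\int_0^\theta f_s$ is periodic, so $\|F(\theta)\|_{H^2}\leq Cs^{-3/2}$ for all $\theta$. Now consider
\begin{equation*}
\tilde u(t):=e^{-itE}\pare{\psi-\frac i\omega F(\omega t)}.
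\end{equation*}
It satisfies $\tilde u(0)=\psi$ and
\begin{equation*}
(i\d_t-H_N(\omega t))\tilde u=e^{-itE}\pare{f_s(\omega t)-f_0(\omega t)+\frac i\omega(H_N(\omega t)-E)F(\omega t)}.
\end{equation*}
The operators $H_N(\theta)$ are uniformly bounded from $H^2$ to $L^2$. With the choice $s=\omega^{-1/2}$, the right hand side therefore has $L^2$ norm at most $C\omega^{-1/4}$. By Duhamel's formula and unitarity, $\|u^\omega(t)-\tilde u(t)\|_{L^2}\leq C|t|\omega^{-1/4}$. Since also $\|\tilde u(t)-e^{-itE}\psi\|_{L^2}\leq C\omega^{-1/4}$, the Theorem follows.
\qed

\end{document}
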